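\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\def\C{\mathbb C}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\vol{\operatorname{vol}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\runin}[1]{\vspace{0.1in}{\it #1}}

\title{Completing the universal pairing of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gluing oriented three-manifolds along a common boundary surface defines a Hermitian pairing with values in linear combinations of closed three-manifolds. Calegari, Freedman and Walker proved that a nonzero finite combination never pairs with itself to zero. We show that this positivity does not extend to square-summable, or even absolutely summable, combinations. For manifolds without closed components, it fails exactly when the surface has a component of positive genus. Algebraic series in a handle operator give null vectors, while rational series never do. Positivity does hold for infinite combinations of hyperbolic manifolds. Once a single handlebody is allowed as well, every Hermitian combination of connected closed manifolds is the square of a square-summable vector. We also show that a bounded reflection positive invariant of connected three-manifolds is constant.
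\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universal construction~\cite{BHMV,Kh,KQR} turns an invariant of closed manifolds into a form on manifolds with a fixed boundary. The finest invariant is the diffeomorphism class itself, and the resulting form is the \emph{universal pairing} of Freedman, Kitaev, Nayak, Slingerland, Walker and Wang~\cite{FKNSWW}. Two oriented manifolds $A,A'$ with the same boundary $S$ pair to the closed manifold
\begin{equation*}
\ang{A,A'}=A\cup_S\ov{A'},
\end{equation*}
where the bar reverses orientation, and this rule is extended sesquilinearly. A nonzero combination $v$ with $\ang{v,v}=0$ is called \emph{null}. The pairing is \emph{positive} if there are no null vectors.

Positivity for finite combinations is understood in every dimension. It holds in dimensions one and two, and it fails in dimension four~\cite{FKNSWW} and above~\cite{KT}. In dimension three it is a theorem of Calegari, Freedman and Walker~\cite{CFW}. We refer to~\cite{Fu} for a survey and to~\cite{KKN} for the analogue for two-complexes.

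Superpositions in quantum mechanics are square-summable rather than finite, and~\cite{FKNSWW} also introduces the $L^2$-completion of the pairing. This completion enters Freedman's model of quantum gravity~\cite{Fr}, which singles out dimension four as the first dimension where cancellation occurs. The proof in~\cite{CFW} selects a term of maximal complexity, and an infinite sum need not have such a term. To our knowledge, positivity of the completed pairing in dimension three has remained open. In this paper we show that it fails, and we determine the surfaces for which it does.

\vspace{0.07in}

The method resembles the treatment of surfaces by Khovanov, Qi and Rozansky~\cite{KQR}, see also~\cite{Kh}. They regard adding a handle or a hole as multiplication by a variable, so that questions about the gluing form become questions about power series. They also write that form as the trace of a product. Both steps have three-dimensional counterparts.

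Let $x$ stand for the connected sum with $S^1\times S^2$, and let $H,H'$ be solid tori whose meridians meet once on their common boundary. Then $\ang{H,H}=\ang{H',H'}=x$ and $\ang{H,H'}=1$, where $1$ stands for $S^3$. It follows that
\begin{equation}\label{eq_intro}
v=H-\frac{1-\sqrt{1-x^2}}{x}\,H'=H-\frac12\,xH'-\frac18\,x^3H'-\frac1{16}\,x^5H'-\cdots
\end{equation}
is null. Its coefficients are absolutely summable. Each closed manifold occurs only finitely many times in $\ang{v,v}$, so the cancellation does not depend on a method of summation.

The series in (\ref{eq_intro}) is algebraic. We show that it cannot be replaced by a \emph{recognizable}, that is, rational series. For manifolds without closed components, Theorem~\ref{thm_main} gives the complete answer: the completed pairing on $S$ is positive if and only if $S$ is a union of spheres.

\vspace{0.07in}

All terms of (\ref{eq_intro}) have compressible boundary, and most are reducible. Section~\ref{sec_hyp} shows that one handlebody is enough to cause the failure. There are no null vectors, finite or infinite, among combinations of hyperbolic manifolds (Theorem~\ref{thm_hyp}). There is an absolutely summable null vector all of whose terms, except for one handlebody, are hyperbolic (Theorem~\ref{thm_tree}). Square-summable vectors of the same shape realize every Hermitian combination of connected closed manifolds as $\ang{v,v}$ (Theorem~\ref{thm_onto}). For instance, $\ang{v,v}$ can be minus the three-sphere.

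Section~\ref{sec_modif} treats two variations. In the first, closed components are allowed. In the second, we apply a bounded numerical invariant to the pairing and find that the resulting form is positive semidefinite only when the invariant is constant.

\vspace{0.07in}

Several ingredients are borrowed. The Gram matrix of $H,H'$ is, up to a factor, that of the Temperley--Lieb category on four points. The use of the binomial series of $\sqrt{1-z}$ on the closed unit disk is standard in the theory of Banach $*$-algebras. The argument for spheres is a leading term argument of the kind used in~\cite{FKNSWW}. The volume inequality of~\cite{AST} was first applied to the universal pairing in~\cite{CFW}.

\section{The universal pairing}

\subsection{Fillings and their combinations}

Manifolds are smooth, compact and oriented. Let $S$ be a closed surface. A \emph{filling} of $S$ is a three-manifold $A$ with an orientation-preserving identification $\partial A=S$, taken up to diffeomorphism rel boundary. Following the terminology of~\cite{KQR}, we call a closed component of $A$ \emph{floating}, and we call $A$ \emph{viewable} if it has no floating components. Until Section~\ref{subsec_floating} all fillings are viewable. In particular, fillings of a connected surface are connected.

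Denote by $\F(S)$ the set of viewable fillings and by $\M$ the set of oriented diffeomorphism classes of closed three-manifolds. Both sets are countable.

\runin{Infinite combinations.} A \emph{vector} is a formal sum $v=\sum_{A\in\F(S)}a_AA$ with complex coefficients. Its \emph{support} is the set of $A$ with $a_A\ne0$, and $\|v\|_p$ is the $\ell^p$-norm of its coefficients. For a second vector $w=\sum b_AA$ let
\begin{equation}\label{eq_pairing}
\ang{v,w}=\sum_{M\in\M}\Bigl(\ \sum_{\ang{A,A'}=M}a_A\ov{b_{A'}}\Bigr)M .
\end{equation}
This expression is \emph{defined} when all the inner sums converge absolutely. It is always defined on $\ell^1\subset\ell^2$, where $\|\ang{v,w}\|_1\le\|v\|_1\|w\|_1$.

A vector $v$ is \emph{null} if $v\neq0$ and $\ang{v,v}$ is defined and equal to zero. It is \emph{locally finite} if each inner sum in $\ang{v,v}$ has finitely many nonzero terms.

For $h=\sum h_MM$ let $h^*=\sum\ov{h_M}\;\ov M$, and call $h$ \emph{Hermitian} if $h^*=h$. We have $\ang{w,v}=\ang{v,w}^*$, so $\ang{v,v}$ is Hermitian.

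\runin{Finite combinations.} We use the following result, which holds for all fillings, viewable or not.

\begin{theorem}[Calegari--Freedman--Walker~\cite{CFW}]\label{thm_cfw}
There is a map $c$ from $\M$ to a totally ordered set such that
\begin{equation}\label{eq_tcs}
c(\ang{A,A'})<\max\bigl(c(\ang{A,A}),\,c(\ang{A',A'})\bigr)
\end{equation}
for any two distinct fillings $A,A'$ of a closed surface. Consequently, no vector with finite support is null.
\end{theorem}

\subsection{Unions of spheres}

\begin{prop}\label{prop_spheres}
If $S$ is a union of spheres, then every vector is locally finite and no vector is null.
\end{prop}

\begin{proof}
Assign a positive integer $w(P)$ to each prime three-manifold $P\ne S^3$, so that $w(\ov P)=w(P)$, $w(S^1\times S^2)=1$, and $w$ takes each value finitely many times. By the uniqueness of prime decompositions~\cite{Mi}, $w$ extends to a function on connected closed manifolds that is additive under connected sum. For a closed manifold $M$ with components $M_i$ let
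\begin{equation*}
\deg M=\sum_i\,(w(M_i)-1).
\end{equation*}
For a filling $A$, let $\deg A$ be the degree of the closed manifold obtained by capping $A$ off with balls.

Suppose that $S$ has $n$ components. A filling is determined by the induced partition of these $n$ spheres together with its capped components. A viewable filling has at most $n$ components. Hence $\deg A\ge-n$, and there are finitely many viewable fillings of each degree.

Let $M=\ang{A,A'}$. Consider the graph whose vertices are the components of $A$ and $A'$ and whose edges are the $n$ spheres. The prime summands of $M$ are those of the capped components of $A$ and $\ov{A'}$, together with one copy of $S^1\times S^2$ for each independent cycle of the graph. There are $n-b_0(A)-b_0(A')+b_0(M)$ such cycles. Therefore
\begin{equation}\label{eq_degree}
\deg\ang{A,A'}=\deg A+\deg A'+n .
\end{equation}

Local finiteness follows. Given $v\ne0$, let $v_0$ be its part of lowest degree $d$. Then $v_0$ has finite support. By (\ref{eq_degree}), the part of $\ang{v,v}$ of degree $2d+n$ is $\ang{v_0,v_0}$, which is nonzero by Theorem~\ref{thm_cfw}.
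\end{proof}

\emph{Remark:} The same argument works for viewable surfaces bounding a union of circles, with minus the Euler characteristic as the degree and with the positivity result of~\cite{FKNSWW} in place of Theorem~\ref{thm_cfw}. In dimension one there are only finitely many viewable fillings. So viewable null vectors do not exist below dimension three.

\section{Generating series of fillings}

\subsection{The handle operator and recognizable series}

For a connected three-manifold $A$, with or without boundary, let
\begin{equation*}
xA=A\,\#\,(S^1\times S^2).
\end{equation*}
We abbreviate $x^nS^3$ to $x^n$. Since $S^1\times S^2$ has an orientation-reversing diffeomorphism, connected fillings satisfy
\begin{equation*}
\ang{xA,A'}=\ang{A,xA'}=x\ang{A,A'}.
\end{equation*}

The operator $x$ raises the first Betti number by one. Consequently, connected fillings $A_1,\dots,A_r$ and series $f_1,\dots,f_r\in\C[[x]]$ define a locally finite vector $v=\sum f_i(x)A_i$, with
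\begin{equation}\label{eq_gram}
\ang{v,v}=\sum_{i,j}f_i(x)\,\ov{f_j}(x)\,\ang{A_i,A_j}.
\end{equation}
Here $\ov{f}$ is the series with conjugate coefficients. A series is \emph{recognizable} if it is a ratio $P/Q$ of polynomials with $Q(0)=1$.

\begin{prop}\label{prop_recog}
If all the series $f_i$ are recognizable, then $v=\sum f_i(x)A_i$ is not null.
\end{prop}

\begin{proof}
Suppose that $v\ne0$, and let $Q$ be a common denominator of the $f_i$ with $Q(0)=1$. The vector $Q(x)v$ has finite support. It is nonzero, since it contains the terms of $v$ of smallest first Betti number with unchanged coefficients. By (\ref{eq_gram}),
\begin{equation*}
\ang{Qv,Qv}=Q(x)\,\ov Q(x)\,\ang{v,v}.
\end{equation*}
The left hand side is nonzero by Theorem~\ref{thm_cfw}, so $\ang{v,v}\neq0$.
\end{proof}

\subsection{An algebraic null vector}\label{subsec_algebraic}

Let $S$ be connected, of genus $g\ge1$, with standard curves $a_1,b_1,\dots,a_g,b_g$. Let $H$ be the handlebody in which $a_1,a_2,\dots,a_g$ bound disks, and $H'$ the handlebody in which $b_1,a_2,\dots,a_g$ bound disks. Gluing them gives the standard Heegaard splittings of connected sums of $S^1\times S^2$, so
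\begin{equation}\label{eq_matrix}
\begin{pmatrix}\ang{H,H}&\ang{H,H'}\\ \ang{H',H}&\ang{H',H'}\end{pmatrix}
=x^{g-1}\begin{pmatrix}x&1\\1&x\end{pmatrix}.
\end{equation}
The fillings $x^nH$ and $x^nH'$, $n\ge0$, are pairwise distinct. They are told apart by the first Betti number and by the kernel of the map from $H_1(S)$ to the homology of the filling.

We will use the binomial series
\begin{equation}\label{eq_binomial}
m(z)=1-\sqrt{1-z}=\sum_{n\ge1}m_nz^n,\qquad m_n=\frac{1}{n\,2^{2n-1}}\binom{2n-2}{n-1}.
\end{equation}
It satisfies $2m(z)=z+m(z)^2$. Its coefficients are positive, and letting $z$ increase to $1$ shows that $\sum m_n=1$.

\begin{prop}\label{prop_null}
The vector
\begin{equation*}
v=H-\sum_{n\ge1}m_n\,x^{2n-1}H'
\end{equation*}
is null and locally finite, and $\|v\|_1=2$.
\end{prop}

\begin{proof}
We have $v=H-f(x)H'$ with $f(x)=m(x^2)/x$. By (\ref{eq_gram}) and (\ref{eq_matrix}),
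\begin{equation*}
\ang{v,v}=x^{g-1}\bigl(x-2f+xf^2\bigr)=x^{g-1}\cdot\frac{x^2-2m(x^2)+m(x^2)^2}{x}=0 .
\end{equation*}
The terms of $v$ are distinct, so $\|v\|_1=1+\sum m_n=2$.
\end{proof}

\begin{theorem}\label{thm_main}
The following properties of a closed oriented surface $S$ are equivalent.
\begin{enumerate}
\item Some component of $S$ has positive genus.
\item There is a locally finite null vector in $\ell^1(\F(S))$ that is supported on connected fillings.
\item There is a null vector in $\ell^2(\F(S))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Proposition~\ref{prop_spheres}. For connected $S$, Proposition~\ref{prop_null} shows that (1) implies (2).

Otherwise write $S=S_1\sqcup S_2$, with $S_1$ connected of positive genus, and fix a connected filling $E$ of $S_2$. For fillings $A,A'$ of $S_1$, the manifold $\ang{A\#E,A'\#E}$ is obtained by joining $\ang{A,A'}$ to $\ang{E,E}$ with two tubes. Hence
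\begin{equation*}
\ang{A\#E,A'\#E}=x\bigl(\ang{A,A'}\,\#\,\ang{E,E}\bigr).
\end{equation*}
The Gram matrix of $H\#E$ and $H'\#E$ is therefore (\ref{eq_matrix}) with every entry multiplied by the same manifold. So $H\#E-f(x)(H'\#E)$ is null, by the same computation. Its terms are distinct for the same reason as before.
\end{proof}

\section{Hyperbolic fillings}\label{sec_hyp}

In this section $S$ is connected, of genus $g\ge1$, and $H$ is the handlebody of Section~\ref{subsec_algebraic}.

\subsection{Facts from three-dimensional topology}

Call a filling $A$ of $S$ \emph{hyperbolic} if either $g=1$ and the interior of $A$ has a complete hyperbolic metric of finite volume, or $g\ge2$ and $A$ has a hyperbolic metric with totally geodesic boundary. Write $\vol A$ for its volume. The handlebody $H$ is not hyperbolic in this sense.

The \emph{type} of a filling is its diffeomorphism class, with the orientation and the boundary identification forgotten. For a closed manifold $M$, let $\vol M$ be its simplicial volume, scaled to agree with the volume when $M$ is hyperbolic. We need four known facts.

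\runin{(H1) For each connected closed $M$, there are hyperbolic fillings $C$ of infinitely many types with $\ang{C,H}=M$.}

This comes from a theorem of Myers~\cite{My}. It says that a proper one-manifold in a compact connected oriented three-manifold, meeting each boundary sphere at least twice, is homotopic rel boundary to one whose exterior is irreducible, boundary-irreducible, atoroidal and anannular.

Remove from $M$ a ball and a neighbourhood of a small unknot $U$ disjoint from it, and apply the theorem to $g$ arcs ending on the boundary sphere. The ball and the thickened arcs form a handlebody of genus $g$. By Thurston's hyperbolization theorem~\cite{Th2}, the exterior of this handlebody and $U$ is hyperbolic, with a cusp at $U$.

The $1/n$-surgery on $U$ gives back $M$ and turns this exterior into the complement $C_n$ of a handlebody in $M$. Apply the hyperbolic Dehn surgery theorem~\cite{Th1}, after doubling along $S$ when $g\ge2$. It shows that $C_n$ is hyperbolic for large $n$, and that the volumes of the $C_n$ approach their limit strictly from below. So infinitely many types occur. Identifying the handlebody with $\ov H$ makes $C_n$ a filling of $S$.

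\runin{(H2) For each closed $M$, only finitely many types occur among hyperbolic fillings $C,C'$ with $\ang{C,C'}=M$.}

For $g=1$, the manifolds $C$ and $\ov{C'}$ are the pieces of the JSJ decomposition of $M$, which is unique. For $g\ge2$, the manifold $M$ is irreducible and atoroidal and $S$ is incompressible in it. Such a manifold contains finitely many isotopy classes of incompressible surfaces of a given genus~\cite{JO}.

\runin{(H3) Hyperbolic fillings satisfy $\vol\ang{A,A'}\ge\vol A+\vol A'$, with equality if $A=A'$.}

For $g=1$ this is additivity of simplicial volume along incompressible tori~\cite{So}. For $g\ge2$ the manifold $\ang{A,A'}$ is hyperbolic~\cite{Th2}. Agol, Storm and Thurston~\cite{AST} bound its volume below by half the scaled simplicial volume of the double of the manifold cut along $S$, and this bound is $\vol A+\vol A'$. When $A=A'$, the two hyperbolic metrics glue together.

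\runin{(H4) The volumes of hyperbolic fillings form a well-ordered set. The doubles $\ang{A,A}$ of hyperbolic fillings of a given volume form a finite subset of $\M$.}

By the J{\o}rgensen--Thurston theorem~\cite{Th1}, the volumes of complete hyperbolic three-manifolds of finite volume are well-ordered, and each value is taken by finitely many manifolds. Apply this to $A$ when $g=1$ and to $\ang{A,A}$ when $g\ge2$. Note that $\ang{A,A}$ does not depend on the boundary identification.

\subsection{Positivity without handlebodies}

\begin{theorem}\label{thm_hyp}
Let $v=\sum a_AA$ be a nonzero vector supported on hyperbolic fillings. Then some coefficient of $\ang{v,v}$ is a nonempty sum of positive terms $|a_A|^2$. In particular, $v$ is not null.
\end{theorem}

\begin{proof}
By (H4), the volume attains a minimum $V$ on the support of $v$. Let $\mathcal E$ be the set of fillings in the support that have volume $V$. Their doubles form a finite set. Choose among these doubles a manifold $M$ with the largest value of $c$, where $c$ is the function in Theorem~\ref{thm_cfw}. By (H3), $\vol M=2V$.

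Suppose that $A,A'$ lie in the support and $\ang{A,A'}=M$. Then (H3) gives $\vol A+\vol A'\le2V$, so $A,A'\in\mathcal E$. If $A\ne A'$, inequality (\ref{eq_tcs}) and the choice of $M$ give $c(M)<c(M)$. Hence only diagonal terms contribute to the coefficient of $M$, and at least one does.
\end{proof}

\subsection{Adding one handlebody}

{\it The pairing as the trace of a product.} In~\cite{KQR} the form on the state space of an interval is $\alpha(yz)$, where the trace $\alpha$ caps off a surface by a disk and evaluates it. We now put the pairing on $S$ into this shape, with $H$ in the role of the disk. Let
\begin{equation*}
\epsilon(u)=\ang{u,H}.
\end{equation*}
For each pair $A,A'\in\F(S)$, use (H1) to choose a hyperbolic filling $A*A'$ with
\begin{equation}\label{eq_trace}
\epsilon(A*A')=\ang{A,A'}.
\end{equation}
There are countably many pairs, so we can arrange that different pairs give fillings of different types.

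The product $*$ is neither associative nor commutative. It extends to a continuous bilinear operation on real $\ell^1$-vectors, and (\ref{eq_trace}) continues to hold for them. If $u,u'$ have non-negative coefficients, then so does $u*u'$, and $\|u*u'\|_1=\|u\|_1\|u'\|_1$.

\begin{theorem}\label{thm_tree}
There is a vector $u$ supported on hyperbolic fillings, with non-negative coefficients adding up to $1$, such that $H-u$ is null and locally finite.
\end{theorem}

\begin{proof}
Define vectors with finite support by
\begin{equation*}
u_1=\frac12\,H*H,\qquad u_n=\frac12\sum_{i=1}^{n-1}u_i*u_{n-i}\quad(n\ge2).
\end{equation*}
They have non-negative coefficients. Their norms satisfy the same recursion as the coefficients of the series (\ref{eq_binomial}), so $\|u_n\|_1=m_n$. Thus $u=\sum u_n$ converges in $\ell^1$, has norm $1$, and satisfies
\begin{equation*}
2u=H*H+u*u .
\end{equation*}

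Applying $\epsilon$ gives
\begin{equation}\label{eq_fixed}
2\ang{u,H}=\ang{H,H}+\ang{u,u}.
\end{equation}
The right hand side is Hermitian, so $\ang{H,u}=\ang{u,H}$. Equation (\ref{eq_fixed}) then says that $\ang{H-u,H-u}=0$. The vector $H-u$ is nonzero, since $H$ is not in the support of $u$.

It remains to check local finiteness. Fix $M\in\M$. Each type occurs at most once in the support of $u$. By (H2), finitely many pairs $C,C'$ in this support have $\ang{C,C'}=M$. Every $C$ in the support is either $H*H$ or $A*A'$ with $A,A'$ in the support, and in the latter case $\ang{C,H}=\ang{A,A'}$. So $\ang{C,H}$ equals $M$ or $\ov M$ for only finitely many $C$.
\end{proof}

\emph{Remark:} The support of $u$ is indexed by planar rooted binary trees. The coefficient of a tree is its probability in the critical branching process in which each vertex has either zero or two children. The equality $\|u\|_1=1$ says that this process almost surely dies out.

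\runin{Arbitrary squares.} In $\ell^p$ with $p>1$, spreading a coefficient over many fillings makes its norm small. This gives a much stronger statement.

\begin{theorem}\label{thm_onto}
Let $h$ be any Hermitian formal combination of connected closed three-manifolds, and let $b>0$. There is a locally finite vector $v=bH+u$ with
\begin{equation*}
\ang{v,v}=h,
\end{equation*}
such that $u$ is supported on hyperbolic fillings, $\|u\|_2\le b$, and $u\in\ell^p$ for all $p>1$.
\end{theorem}

\begin{proof}
List the connected closed manifolds, up to reversal of orientation, as $M_1,M_2,\dots$. Starting from $v_0=bH$, we construct vectors $v_n=v_{n-1}+u_n$ with finite support, such that $\ang{v_n,v_n}$ and $h$ have the same coefficients at $M_k$ and $\ov{M_k}$ for all $k\le n$.

Let $e$ be the coefficient of $M_n$ in the Hermitian element $h-\ang{v_{n-1},v_{n-1}}$. If $M_n\ne\ov{M_n}$, put $r=e/b$. If $M_n=\ov{M_n}$, then $e$ is real, and we put $r=e/(2b)$. Choose $N$ so large that
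\begin{equation}\label{eq_small}
|r|\,N^{1/p-1}\le2^{-n}b\qquad\text{for all }p\ge1+1/n .
\end{equation}

By (H1) and (H2), there are hyperbolic fillings $C_1,\dots,C_N$ of distinct types with the following properties.
\begin{itemize}
\item $\ang{C_j,H}=M_n$.
\item The type of $C_j$ does not occur in the support of $v_{n-1}$.
\item The type of $C_j$ does not occur in any splitting of $M_k$ or $\ov{M_k}$, $k\le n$, into two hyperbolic fillings of $S$.
\end{itemize}
Let $u_n=\frac rN\sum_jC_j$. Then
\begin{equation*}
\ang{v_n,v_n}-\ang{v_{n-1},v_{n-1}}=br\,M_n+b\ov r\;\ov{M_n}+\cdots .
\end{equation*}
The omitted terms are multiples of manifolds $\ang{C,C'}$, where $C$ and $C'$ are hyperbolic and at least one of them is among the $C_j$. None of these manifolds is $M_k$ or $\ov{M_k}$ with $k\le n$. So $v_n$ has the required property.

Let $u=\sum u_n$. No term added after step $k$ contributes to the coefficient of $M_k$ or $\ov{M_k}$. Hence $v=bH+u$ is locally finite and $\ang{v,v}=h$. The left hand side of (\ref{eq_small}) is $\|u_n\|_p$, which gives the claims about norms.
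\end{proof}

\subsection{Summary}

For a connected surface of positive genus the situation is as follows.
\begin{itemize}
\item Finite combinations are never null~\cite{CFW}.
\item Finite combinations with recognizable series in $x$ as coefficients are never null (Proposition~\ref{prop_recog}).
\item Infinite combinations of hyperbolic fillings are never null (Theorem~\ref{thm_hyp}).
\item Two handlebodies and an algebraic series in $x$ give a null vector in $\ell^1$ (Proposition~\ref{prop_null}).
\item One handlebody and hyperbolic fillings give a null vector in $\ell^1$, and give every Hermitian square in $\ell^2$ (Theorems~\ref{thm_tree} and~\ref{thm_onto}).
\end{itemize}

We do not know whether Theorem~\ref{thm_hyp} extends to all irreducible fillings with incompressible boundary. Nor do we know whether there is a null vector whose coefficients decay faster than every exponential in the rank of the fundamental group.

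\section{Modifications}\label{sec_modif}

\subsection{Allowing floating components}\label{subsec_floating}

Formula (\ref{eq_pairing}) also makes sense when fillings may have floating components. Disjoint union with a closed manifold then provides further variables for generating series, and the list of surfaces with a positive pairing becomes shorter.

\begin{prop}
With floating components allowed, there are no null vectors if $S$ is empty or a single sphere. For every other $S$ there is a locally finite null vector in $\ell^1$.
\end{prop}

\begin{proof}
Let $S$ be empty or a sphere, and let $v\neq0$. Let $k$ be the least number of floating components of a filling in the support, and let $v'$ be the part of $v$ with exactly $k$ floating components. The part of $\ang{v,v}$ supported on manifolds with $2k+b_0(S)$ components is $\ang{v',v'}$. The fillings in $v'$ have a bounded number of components, so the proof of Proposition~\ref{prop_spheres} applies and gives $\ang{v',v'}\ne0$.

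By Theorem~\ref{thm_main}, it remains to consider a union of at least two spheres. Filling all but two of them with balls reduces the problem to $S=S^2\sqcup S^2$. Let $s$ and $t$ denote disjoint union with $S^3$ and with $S^1\times S^2$, respectively. The fillings $A=S^2\times[0,1]$ and $D=D^3\sqcup D^3$ satisfy
\begin{equation*}
\ang{A,A}=t,\qquad\ang{A,D}=\ang{D,A}=s,\qquad\ang{D,D}=s^2 .
\end{equation*}
The vector $v=sA-m(t)D$ is locally finite and lies in $\ell^1$, and
\begin{equation*}
\ang{v,v}=s^2\bigl(t-2m(t)+m(t)^2\bigr)=0 . \qedhere
\end{equation*}
\end{proof}

\subsection{Bounded evaluations}

Let $\alpha$ be a complex-valued invariant of connected closed three-manifolds with $\alpha(\ov M)=\ov{\alpha(M)}$. Call $\alpha$ \emph{reflection positive on the torus} if $\alpha(\ang{v,v})\ge0$ for all vectors $v$ with finite support in $\F(T^2)$. Partition functions of unitary topological field theories have this property.

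A bounded $\alpha$ extends continuously to $\ell^1$. If it is reflection positive, the null vectors above must lie in the kernel of its form. This turns out to leave no room for a nontrivial invariant.

\begin{prop}\label{prop_bounded}
A bounded invariant that is reflection positive on the torus is constant.
\end{prop}

\begin{proof}
Let $\sigma=\sup|\alpha|$, and assume that $\sigma>0$. Write $[A]$ for the image of a filling in the quotient by the kernel of the semidefinite form $\alpha(\ang{-,-})$.

Fix a solid torus $H$. Every connected closed manifold has the form $M=\ang{C,H}$, and the Cauchy--Schwarz inequality gives
\begin{equation*}
|\alpha(M)|^2\le\alpha(\ang{C,C})\,\alpha(\ang{H,H})\le\sigma\,\alpha(x).
\end{equation*}
Taking the supremum over $M$ shows that $\alpha(x)=\sigma$.

Call two solid tori in $\F(T^2)$ \emph{adjacent} if their meridians meet once. For adjacent $H$ and $H'$, formula (\ref{eq_matrix}) gives
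\begin{equation*}
\alpha(\ang{H-xH',H-xH'})=\alpha(x)-2\alpha(x)+\alpha(x^3)\le0,
\end{equation*}
so $[H]=[xH']$. Any two adjacent solid tori $H_0,H_1$ are both adjacent to a third one, $H_2$. Therefore $[H_0]=[xH_2]=[H_1]$.

It follows that $\alpha(\ang{C,H_0})=\alpha(\ang{C,H_1})$ for every $C$. In other words, $\alpha$ is unchanged by integral surgery on a knot. By the Lickorish--Wallace theorem~\cite{Li,Wa}, every connected closed three-manifold is obtained from $S^3$ by a sequence of such surgeries.
\end{proof}

Let $\mathcal H$ be the real Banach space of Hermitian $\ell^1$-combinations of connected closed three-manifolds.

\begin{cor}
An element of $\mathcal H$ is a limit of finite sums of squares $\ang{v,v}$, with $v$ of finite support in $\F(T^2)$, if and only if the sum of its coefficients is non-negative.
\end{cor}

\begin{proof}
Continuous real linear functionals on $\mathcal H$ are given by bounded invariants $\alpha$ with $\alpha(\ov M)=\ov{\alpha(M)}$. By Proposition~\ref{prop_bounded}, those that are non-negative on all squares are exactly the non-negative constants. The statement follows from the Hahn--Banach separation theorem, applied to the closed convex cone generated by the squares.
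\end{proof}

\end{document}
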